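\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\newtheorem{theo}{Theorem}
\begin{document}
\begin{center}
{\textsf{\large Heavy Tailed Long Range Percolation on a Chessboard}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Friedli, de Lima and Sidoravicius proved that long range percolation on
$\mathbf{Z}^d$, $d\geq 2$, with edge probabilities that do not tend to
zero, still percolates when all sufficiently long edges are deleted. We
give a proof in a few lines. Its only input is that the critical
probability of site percolation on the square lattice is less than one.
The argument also yields an explicit truncation length.
\end{abstract}

\vspace{0.3cm}

Let $(p_n)_{n\geq 1}$ be a sequence in $[0,1]$. Join two distinct points
of $\mathbf{Z}^d$ by an edge whenever they lie on a line parallel to a
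coordinate axis, and call their distance the length of the edge. For
$N\geq 1$, let $P_N$ be the product measure under which an edge of length
$n$ is open with probability $p_n$ if $n\leq N$, and is closed if $n>N$.
We write $0\leftrightarrow\infty$ for the event that the open cluster of
the origin is infinite. Its probability under $P_N$ is non-decreasing in
$N$.

If $\sum_n p_n=\infty$, the model without truncation percolates
trivially, and the truncation question asks whether $P_N$ already does
for some finite $N$. Friedli, de Lima and Sidoravicius \cite{FLS} gave a
positive answer when $\limsup_n p_n>0$. They embed a high dimensional
slab in the graph, and apply Kesten's asymptotics for the critical
probability \cite{K} and the Grimmett--Marstrand theorem \cite{GM}. Other
routes have been found since. Alves, Hil\'ario, de Lima and Valesin
\cite{AHLV} proved oriented versions by a dynamic renormalization with
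steering. Campos and de Lima \cite[Theorem 2]{CL} covered a larger class
of sequences by combining a block construction with the connectivity
theorem of Kalikow and Weiss \cite{KW}. Recently Hartarsky, Severo and
Teixeira \cite{HST} settled the whole non-summable case, using a weighted
isoperimetric criterion proved with a random contraction algorithm.

In this note we show that the theorem of \cite{FLS} needs none of these
tools. The closest earlier argument we know is that of
\cite[Theorem 1]{CL}, where an edge of a coarse lattice is replaced by
many disjoint short paths, with a parity rule to ensure independence; see
also \cite[Theorem 6]{FL} for edge-disjoint blocks in $d\geq 3$. The paths
in \cite[Theorem 1]{CL} consist of two collinear edges. This requires
$\sum_n p_np_{n+k}=\infty$ for some $k\geq 1$, which fails for lacunary
sequences such as those supported on the factorials. We use instead three
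sides of a rectangle. Opposite sides have equal length, so no arithmetic
relation between the available lengths is needed. The paths also stay
inside a square, so the standard chessboard arrangement gives exact
independence.

The one fact we quote is the classical consequence of Peierls' argument
that $p_c^{\rm site}(\mathbf{Z}^2)<1$ for independent nearest neighbour
site percolation \cite[Theorems 1.10 and 1.33]{G}.

\begin{theo}[\cite{FLS}]\label{main}
Let $d\geq 2$ and suppose that $\limsup_{n\to\infty}p_n>0$. Then
$P_N(0\leftrightarrow\infty)>0$ for all sufficiently large $N$.
\end{theo}

\noindent {\bf Proof.} By restricting to a coordinate plane we may take
$d=2$, and by monotonicity one value of $N$ is enough. Put
$$s_N=p_N\sum_{0<a<N}p_a^2\,.$$
Choose $\epsilon>0$ such that $p_n\geq\epsilon$ for infinitely many $n$.
If $N$ is the $(k+1)$-st such $n$, then $s_N\geq k\epsilon^3$. Hence we
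can fix $N$ with $1-3e^{-s_N}>p_c^{\rm site}(\mathbf{Z}^2)$.

In the square $Q=\{0,\dots,N\}^2$, the three-edge paths
$$(0,0)\to(0,a)\to(N,a)\to(N,0)\,,\qquad 0<a<N\,,$$
are edge-disjoint, and the $a$-th is open with probability $p_a^2p_N$.
Therefore
\begin{equation}\label{side}
P_N\big((0,0)\not\leftrightarrow(N,0)\text{ inside }Q\big)
\leq\prod_{0<a<N}(1-p_a^2p_N)\leq e^{-s_N}\,.
\end{equation}
By symmetry the same bound holds for each side of $Q$. Call a translate of
$Q$ \emph{good} if its four corners are connected to one another by open
paths inside it. Applying \eqref{side} to three sides, we see that this
has probability at least $1-3e^{-s_N}$.

Now take the black squares of a chessboard,
$$Q_{i,j}=Q+N(i+j,\,i-j)\,,\qquad (i,j)\in\mathbf{Z}^2\,.$$
Two of them share at most one vertex, hence no edge, so they are good
independently. The indices of the good squares thus form a supercritical
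site percolation on $\mathbf{Z}^2$, and with positive probability they
contain an infinite nearest neighbour path starting at $(0,0)$. Squares
with neighbouring indices share a corner. So the corners of all the
squares along this path, among them the origin, lie in a single open
cluster. \qed

\medskip

\noindent {\bf Remark.} Running Peierls' argument directly on the
chessboard removes the quoted fact and gives explicit constants. Suppose
that the open cluster $C$ of the origin in $\mathbf{Z}^2$ is finite. Then
the origin is surrounded by a circuit in the dual of the square lattice
$N\mathbf{Z}^2$ which crosses only sides having exactly one endpoint in
$C$. This circuit visits $2m$ distinct squares for some $m\geq 2$,
alternately black and white. It enters each of its $m$ black squares
through a side whose endpoints are not connected inside that square. By
\eqref{side} and independence, a given oriented circuit does so with
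probability at most $e^{-ms_N}$. There are at most $m3^{2m-1}$
counterclockwise circuits of length $2m$ around the origin, since each one
crosses one of the first $m$ sides on the positive horizontal axis upwards
and has at most three choices at every further step. Hence, for every $N$,
$$1-P_N(0\leftrightarrow\infty)\leq
\frac13\sum_{m\geq 2}m\,\big(9e^{-s_N}\big)^m\,.$$
Since $9e^{-3}<1/2$, we get $P_N(0\leftrightarrow\infty)\geq 1/2$ whenever
$s_N\geq 3$. Thus any $1+\lceil 3\epsilon^{-3}\rceil$ distinct lengths with
$p_n\geq\epsilon$ suffice, however they are spaced, and $N$ may be taken to
be the largest of them. The same bound, with monotonicity, gives
$P_N(0\leftrightarrow\infty)\to 1$ whenever $\limsup_N s_N=\infty$. Under
the hypothesis of Theorem \ref{main}, this limit was stated in
\cite[Theorem 5]{FL}. The argument does not cover all non-summable
sequences; for those see \cite{HST}.

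\end{document}
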